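\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Le}{\lvert\log\varepsilon\rvert}
\newcommand{\tu}{\widetilde{u}_{\varepsilon}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of $\Gamma$-convergence for the Ginzburg--Landau
functional with tangential boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alama, Bronsard and Colinet identified the $\Gamma$-limit, at logarithmic scale,
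of the planar Ginzburg--Landau energy with tangential or normal boundary
conditions. They also showed that the Jacobians converge up to the boundary. We
give a short proof of their entire theorem, including the topological
constraints on multiply connected domains. The only result on vortices that we
quote is the interior theorem of Jerrard and Soner. The recovery sequence is an
explicit product, and no boundary value problem is solved. The argument requires
a boundary of class $C^{2}$, in place of $C^{2,1}$.
\end{abstract}

This paper concerns Ginzburg--Landau vector fields that are required to be
normal, or tangent, to the boundary of a planar domain. Such conditions model the
anchoring of a nematic liquid crystal. Unlike a unit-length Dirichlet condition,
they let the field vanish on the boundary, so vortices of half-integer degree can
form there \cite{ABvB}. The corresponding $\Gamma$-convergence theorem is due to
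Alama, Bronsard and Colinet \cite{ABC}. Our purpose is to prove it more simply.

Let $\Omega\subseteq\R^{2}$ be bounded, open and connected, with $C^{2}$
boundary. Denote the components of $\partial\Omega$ by
$\Gamma_{0},\ldots,\Gamma_{b}$, where $\Gamma_{0}$ is the outer one, and the unit
tangent by $\tau$. With the conventions of \cite{ABC}, set
\begin{gather*}
W_{T}^{1,2}(\Omega;\R^{2})\coloneqq
\bigl\{u\in W^{1,2}(\Omega;\R^{2}):u\cdot\tau=0\text{ on }\partial\Omega\bigr\},\\
E_{\e}(u)\coloneqq\int_{\Omega}e_{\e}(u),\qquad
e_{\e}(u)\coloneqq\frac12|\nabla u|^{2}+\frac{1}{4\e^{2}}(|u|^{2}-1)^{2},\qquad
Ju\coloneqq\det\nabla u .
\end{gather*}
Consider measures on $\overline\Omega$ of the form
\begin{equation}\label{Form}
J_{*}=\pi\sum_{i=1}^{M_{1}}d_{i}\delta_{a_{i}}
+\frac{\pi}{2}\sum_{j=0}^{b}\sum_{k=1}^{M_{2,j}}d_{jk}\delta_{c_{jk}},
\end{equation}
with distinct points $a_{i}\in\Omega$, $c_{jk}\in\Gamma_{j}$ and non-zero integers
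$d_{i}$, $d_{jk}$. We call $J_{*}$ \emph{admissible} if
\begin{equation}\label{Constraints}
D_{j}\coloneqq\frac12\sum_{k=1}^{M_{2,j}}d_{jk}\in\Z\quad(0\le j\le b),
\qquad
\sum_{i=1}^{M_{1}}d_{i}+\sum_{j=0}^{b}D_{j}=\chi_{Euler}(\Omega).
\end{equation}
Here $\chi_{Euler}(\Omega)=1-b$, since $\Omega$ is topologically a disc with $b$
holes. The total variation of $J_{*}$ is
$\|J_{*}\|=\pi\sum_{i}|d_{i}|+\frac{\pi}{2}\sum_{j,k}|d_{jk}|$.

\begin{theorem}[proved in \cite{ABC} for $C^{2,1}$ domains]\label{Main}\leavevmode
\begin{enumerate}
\item Let $u_{\e}\in W_{T}^{1,2}(\Omega;\R^{2})$ satisfy
$E_{\e}(u_{\e})\le C\Le$ as $\e\to0^{+}$. Then there are an admissible measure
$J_{*}$ and a subsequence along which
\begin{equation}\label{Convergence}
\|Ju_{\e}-J_{*}\|_{(C^{0,\alpha}(\Omega))^{*}}\longrightarrow0
\end{equation}
for every $0<\alpha\le1$.
\item Let $u_{\e}\in W_{T}^{1,2}(\Omega;\R^{2})$ and an admissible $J_{*}$ satisfy
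\eqref{Convergence} for some $0<\alpha\le1$. Then
\[
\|J_{*}\|\le\liminf_{\e\to0^{+}}\frac{E_{\e}(u_{\e})}{\Le}.
\]
\item For every admissible $J_{*}$ there is a family
$\{u_{\e}\}_{\e\in(0,1]}\subseteq W_{T}^{1,2}(\Omega;\R^{2})$ which satisfies
\eqref{Convergence} for every $0<\alpha\le1$, and
\[
\lim_{\e\to0^{+}}\frac{E_{\e}(u_{\e})}{\Le}=\|J_{*}\|.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Rotating the values of $u$ through a right angle changes neither $E_{\e}(u)$ nor
$Ju$. Hence the theorem also holds for maps whose normal component vanishes on
$\partial\Omega$.
\end{remark}

As in \cite{ABC}, we reflect across the boundary and apply the interior theorem of
Jerrard and Soner \cite{JS}. The proof is shorter for three reasons.
\begin{enumerate}[label=(\alph*)]
\item We apply the interior theorem on one enlarged domain, and fold the limit
back onto $\overline\Omega$ with a weight equal to $\frac12$ on $\partial\Omega$.
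The only error comes from multiplying $u_{\e}$ by a fixed phase, and one
integration by parts removes it for every $\alpha$. This replaces the atlas, the
interpolation inequality, the slicing along normal lines and the boundary estimate
for $|u_{\e}|$ in \cite{ABC}.
\item Both constraints in \eqref{Constraints} follow from one relation between
the degrees on a curve parallel to the boundary and on its mirror image. We never
consider the current of $u_{\e}$ on $\partial\Omega$.
\item A vortex centred on the boundary changes sign along the boundary, but its
square is $C^{1}$ there. After squaring, a count of winding numbers shows that a
product of vortices satisfies the boundary condition up to a $C^{1}$ phase. This
replaces the singular Neumann problem, the canonical harmonic map and the
renormalized energy of \cite{ABC}. Those objects have independent interest, but
Theorem \ref{Main} does not need them.
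\end{enumerate}

Several ingredients come from earlier work. The reflection is the one used for the
lower bound in \cite{ABC}, where the technique is credited to \cite{JMS,IO}. It
also appears in \cite{BCSvB} and in the recent paper \cite{BMMPS}. The latter takes
compactness in $\Omega$ from \cite{ABC} and goes on to describe the limit of the
Jacobians of the reflected maps. The test function with which we select a parallel
curve is taken from \cite{ABC}, which follows \cite{CJ}, and Lemma \ref{Loops} is a
standard estimate. Products of vortices times a phase are familiar from \cite{BBH},
and squaring is the usual way to represent a planar line field. A different
construction of test maps with boundary vortices, by gluing, is given in
\cite{ABvB}. The proof of Lemma \ref{Secants} adapts the secant map of Hopf
\cite{Hopf}.

Section \ref{Prelim} fixes notation and states the interior theorem. Section
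\ref{Lemmas} contains four lemmas. Section \ref{Proof} proves compactness, the
lower bound and the upper bound, in that order.

\section{Preliminaries}\label{Prelim}

\subsection{Notation}

We identify $\R^{2}$ with $\Cx$ and write $z\times w=\operatorname{Im}(\bar zw)$,
so that $Jv=\partial_{1}v\times\partial_{2}v$. We identify $Jv$ with the measure
$Jv\,\mathrm{d}x$ and put $E_{\e}(v,V)=\int_{V}e_{\e}(v)$. The norm of
$C^{0,\alpha}(V)$ is the larger of the supremum norm and the H\"older seminorm.
Elements of this space extend continuously to $\overline V$, and
$C^{0,\alpha}_{c}(V)$ consists of those with compact support in $V$. Throughout,
$\e$ is small and constants do not depend on it.

Let $h$ be a $C^{1}$ map into $\mathbb{S}^{1}$ and let
$A=(h\times\partial_{1}h,\,h\times\partial_{2}h)$. Locally $A$ is the gradient of
the phase of $h$, so it is curl-free in the sense of distributions. From
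$\partial_{k}(hv)=h(\partial_{k}v+\ii A_{k}v)$ and $z\times\ii w=z\cdot w$ we get
\begin{equation}\label{Product}
J(hv)=Jv+\tfrac12\nabla|v|^{2}\times A\qquad\text{for }v\in W^{1,2}.
\end{equation}

We quote the following result. It involves no boundary condition and gives no
information at the boundary.

\begin{theorem}[{Jerrard--Soner \cite[Theorems 3.1 and 4.1]{JS}}]\label{Interior}
Let $U\subseteq\R^{2}$ be a bounded Lipschitz domain, and let
$v_{\e}\in W^{1,2}(U;\R^{2})$ satisfy $E_{\e}(v_{\e},U)\le C\Le$. Along a
subsequence, $Jv_{\e}\to\mu$ in the norm of $(C^{0,\alpha}_{c}(U))^{*}$ for every
$0<\alpha\le1$, where $\mu$ is a finite sum of Dirac masses in $U$ with weights in
$\pi\Z$. Along this subsequence, for every open $V\subseteq U$,
\begin{equation}\label{InteriorBound}
|\mu|(V)\le\liminf_{\e\to0^{+}}\frac{E_{\e}(v_{\e},V)}{\Le}.
\end{equation}
\end{theorem}

The bound \eqref{InteriorBound} is usually stated for $V=U$. Applying that case on
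disjoint discs in $V$ around the atoms of $\mu$ gives the version above.

\subsection{Coordinates}

Parametrize $\Gamma_{j}$ by arclength,
$\gamma_{j}\colon\R/L_{j}\Z\to\Gamma_{j}$, with $\Omega$ on the left. Then
$\tau=\gamma_{j}'$, and $\nu=\ii\tau$ is the inward normal. Write $\deg$ for the
winding number of a loop in $\Cx\setminus\{0\}$. By the theorem of turning tangents
\cite{Hopf},
\[
\kappa_{j}\coloneqq\deg(\nu\circ\gamma_{j})=\deg\gamma_{j}'=
\begin{cases}1,&j=0,\\-1,&j\ge1.\end{cases}
\]

Let $\rho$ be the signed distance to $\partial\Omega$, positive in $\Omega$, and set
\[
\Omega_{t}=\{\rho>t\},\qquad T_{t}=\{|\rho|<t\},\qquad
T_{t}^{\pm}=\{0<\pm\rho<t\},\qquad T_{j,t}=\{\dist(\cdot,\Gamma_{j})<t\}.
\]
Fix $r>0$ so small that the sets $T_{j,2r}$ are disjoint and
\[
(s,t)\longmapsto\gamma_{j}^{t}(s)\coloneqq\gamma_{j}(s)+t\,\nu(\gamma_{j}(s)),
\qquad|t|<2r,
\]
is a $C^{1}$ diffeomorphism onto $T_{j,2r}$ with $\rho\circ\gamma_{j}^{t}=t$. Extend
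$\nu$ to a $C^{1}$ field on $T_{2r}$, independent of $t$, so that
$\nu=\nabla\rho$. The reflection
\[
R(x)=x-2\rho(x)\nu(x)
\]
is the map $(s,t)\mapsto(s,-t)$. It is an orientation-reversing $C^{1}$ involution
which fixes $\partial\Omega$. On $T_{r}$, its differential
$I-2\nu\otimes\nu-2\rho\nabla\nu$ is within $C|\rho|$ of an orthogonal matrix. Our
enlarged domain is $U\coloneqq\Omega_{-r}=\overline\Omega\cup T_{r}^{-}$.

\section{Lemmas}\label{Lemmas}

\subsection{Change of phase}

\begin{lemma}\label{Phase}
Let $V$ be a bounded open set with $C^{1}$ boundary and let
$h\in C^{1}(\overline V;\mathbb{S}^{1})$. If $E_{\e}(v_{\e},V)\le C\Le$, then
$J(hv_{\e})-Jv_{\e}\to0$ in $(C^{0,\alpha}(V))^{*}$ for every $0<\alpha\le1$.
\end{lemma}

\begin{proof}
Put $f=|v_{\e}|^{2}-1$. The energy bound gives $\|f\|_{L^{2}}\le C\e\Le^{1/2}$.
Thus $v_{\e}$ is bounded in $L^{4}$, and
$\|\nabla f\|_{L^{4/3}}\le2\|v_{\e}\|_{L^{4}}\|\nabla v_{\e}\|_{L^{2}}\le C\Le^{1/2}$.

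Let $\|\varphi\|_{C^{0,\alpha}(V)}\le1$. Replace $\varphi$ by zero outside
$\{x\in V:\dist(x,\partial V)>2\delta\}$ and mollify at scale $\delta$. The result
$\varphi_{\delta}\in C_{c}^{\infty}(V)$ satisfies $|\varphi_{\delta}|\le1$ and
$|\nabla\varphi_{\delta}|\le C/\delta$. Also
$|\varphi-\varphi_{\delta}|\le\delta^{\alpha}$ outside a set of area $O(\delta)$, so
$\|\varphi-\varphi_{\delta}\|_{L^{4}}\le C\delta^{\alpha/4}$. The field $A$ in
\eqref{Product} is bounded and curl-free, so
$\int_{V}\nabla(\varphi_{\delta}f)\times A=0$. Therefore
\[
\Bigl|\int_{V}\varphi\,\nabla f\times A\Bigr|
=\Bigl|\int_{V}\bigl((\varphi-\varphi_{\delta})\nabla f
-f\,\nabla\varphi_{\delta}\bigr)\times A\Bigr|
\le C\Bigl(\delta^{\alpha/4}+\frac{\e}{\delta}\Bigr)\Le^{1/2}.
\]
Take $\delta=\sqrt{\e}$ and use \eqref{Product}.
\end{proof}

\subsection{Extension}

\begin{lemma}\label{Extension}
Let $u_{\e}\in W^{1,2}_{T}(\Omega;\R^{2})$ satisfy $E_{\e}(u_{\e})\le C\Le$, and
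define
\begin{equation}\label{Reflected}
\tu=u_{\e}\quad\text{in }\Omega,\qquad
\tu=(\nu^{2}\,\overline{u_{\e}})\circ R\quad\text{in }T_{r}^{-}.
\end{equation}
Then $\tu\in W^{1,2}(U;\R^{2})$ and, with $C$ independent of $t\in(0,r]$,
\begin{equation}\label{EnergyReflection}
E_{\e}(\tu,T_{t}^{-})\le(1+Ct)\,E_{\e}(u_{\e},T_{t}^{+})+C\Le^{1/2}.
\end{equation}
Moreover, for each $0<\alpha\le1$ and uniformly over
$\|\varphi\|_{C^{0,\alpha}(\Omega)}\le1$,
\begin{equation}\label{JacobianReflection}
\int_{T_{r}^{-}}(\varphi\circ R)\,J\tu=\int_{T_{r}^{+}}\varphi\,Ju_{\e}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The trace of $u_{\e}$ is a real multiple of $\nu$, so
$\nu^{2}\overline{u_{\e}}=u_{\e}$ on $\partial\Omega$. The two pieces of $\tu$
therefore have the same trace, and $\tu\in W^{1,2}(U;\R^{2})$.

On $T_{r}^{-}$ we have $\tu=\bar w\circ R$, where $w=\bar\nu^{2}u_{\e}$. Since
$|w|=|u_{\e}|$ and $|\nabla w|\le|\nabla u_{\e}|+C|u_{\e}|$, and $u_{\e}$ is bounded
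in $L^{2}$, the Cauchy--Schwarz inequality gives
\[
E_{\e}(w,T_{t}^{+})\le E_{\e}(u_{\e},T_{t}^{+})+C\Le^{1/2}.
\]
Changing variables by $R$ multiplies this energy by at most $1+Ct$, which proves
\eqref{EnergyReflection}.

Conjugation and $R$ both reverse orientation, so
$J\tu=\lvert\det\nabla R\rvert\,(Jw)\circ R$ on $T_{r}^{-}$. The left side of
\eqref{JacobianReflection} thus equals $\int_{T_{r}^{+}}\varphi\,Jw$. Apply Lemma
\ref{Phase} with $V=T_{r}^{+}$ and $h=\bar\nu^{2}$.
\end{proof}

\subsection{Degrees}

\begin{lemma}\label{Loops}
Let $w_{\e}\in W^{1,2}(\R/L\Z;\Cx)$ satisfy $\e\int_{0}^{L}e_{\e}(w_{\e})\to0$. Then
$|w_{\e}|\to1$ uniformly, and
\[
\frac12\int_{0}^{L}w_{\e}\times w_{\e}'=\pi\deg w_{\e}+o(1).
\]
\end{lemma}

\begin{proof}
By Young's inequality,
\[
I_{\e}\coloneqq\int_{0}^{L}\bigl|1-|w_{\e}|^{2}\bigr|\,|w_{\e}'|
\le\sqrt2\,\e\int_{0}^{L}e_{\e}(w_{\e})\longrightarrow0.
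\]
The function $f=(1-|w_{\e}|)^{2}$ satisfies $\int|f'|\le2I_{\e}$ and
$\int f\le4\e^{2}\int e_{\e}(w_{\e})$, so it tends to zero uniformly. Once
$|w_{\e}|\ge\frac12$, the number
$\pi\deg w_{\e}=\frac12\int|w_{\e}|^{-2}\,w_{\e}\times w_{\e}'$ differs from
$\frac12\int w_{\e}\times w_{\e}'$ by at most $I_{\e}$.
\end{proof}

Let $\omega_{p}(x)=(x-p)/|x-p|$. For $p\notin\Gamma_{j}$, the loop
$\omega_{p}^{2}\circ\gamma_{j}$ has degree $2\kappa_{j}$ if $\Gamma_{j}$ encloses
$p$, and degree $0$ otherwise. The next lemma treats the remaining case.

\begin{lemma}\label{Secants}
For $p\in\Gamma_{j}$, the map $\omega_{p}^{2}\circ\gamma_{j}$ extends to a $C^{1}$
loop of degree $\kappa_{j}$, whose derivative is bounded independently of $p$.
\end{lemma}

\begin{proof}
On the torus $(\R/L_{j}\Z)^{2}$ minus its diagonal, let
\[
S(s,s')=\frac{(\gamma_{j}(s)-\gamma_{j}(s'))^{2}}{|\gamma_{j}(s)-\gamma_{j}(s')|^{2}}.
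\]
Near the diagonal we may replace the difference by the difference quotient
$\int_{0}^{1}\gamma_{j}'(s'+\xi(s-s'))\,\mathrm{d}\xi$, which is $C^{1}$ and does not
vanish. Hence $S$ extends to a symmetric $C^{1}$ map from the torus to
$\mathbb{S}^{1}$, with $S(s,s)=\gamma_{j}'(s)^{2}$. Its degree along the diagonal is
$2\kappa_{j}$. This is the sum of its degrees in the two separate variables, and
these are equal by symmetry.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{Proof}

\subsection{Proof of Compactness}

\subsubsection{Step 1: Convergence}\label{StepConvergence}

By Lemma \ref{Extension}, $E_{\e}(\tu,U)\le C\Le$. Theorem \ref{Interior} gives a
subsequence along which $J\tu\to\mu$ in every $(C^{0,\alpha}_{c}(U))^{*}$.

Let $F\colon U\to\overline\Omega$ be the identity on $\overline\Omega$ and $R$ on
$T_{r}^{-}$. This map is Lipschitz, because the same definition gives a locally
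Lipschitz map on a neighbourhood of $\overline U$. Let
\[
\lambda=\min\bigl\{1,\max\{0,\tfrac12+\rho/r\}\bigr\}.
\]
Then $\lambda\in C^{0,1}_{c}(U)$, $\lambda=1$ on $\Omega\setminus T_{r}^{+}$, and
$\lambda=(1-\lambda)\circ R$ on $T_{r}$. Applying \eqref{JacobianReflection} to
$(1-\lambda)\varphi$ gives
\[
\int_{U}\lambda\,(\varphi\circ F)\,J\tu
=\int_{\Omega}\lambda\varphi\,Ju_{\e}+\int_{T_{r}^{+}}(1-\lambda)\varphi\,Ju_{\e}+o(1)
=\int_{\Omega}\varphi\,Ju_{\e}+o(1),
\]
uniformly over $\|\varphi\|_{C^{0,\alpha}(\Omega)}\le1$. For such $\varphi$, the
functions $\lambda\,(\varphi\circ F)$ are bounded in $C^{0,\alpha}_{c}(U)$. Hence
\eqref{Convergence} holds for every $\alpha$, with
$J_{*}\coloneqq F_{\#}(\lambda\mu)$. Furthermore,
\begin{equation}\label{Half}
J_{*}=\mu\quad\text{in }\Omega,\qquad J_{*}=\tfrac12\mu\quad\text{on }\partial\Omega.
\end{equation}
The first equality holds because $\tu=u_{\e}$ in $\Omega$. The second holds because
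$F^{-1}(c)=\{c\}$ and $\lambda(c)=\frac12$ for $c\in\partial\Omega$. In particular
$J_{*}$ has the form \eqref{Form}.

\subsubsection{Step 2: The topological constraints}\label{StepConstraints}

Fix $t_{0}\in(0,r)$ such that $\mu$ has no atom in $\{0<|\rho|\le t_{0}\}$. By
\eqref{Half},
\[
\mu(\Omega_{t})=\pi\sum_{i}d_{i},\qquad\mu(T_{j,t})=2\pi D_{j}
\qquad(0<t<t_{0}).
\]
Let $V_{t}$ be any of the $b+2$ families $\Omega_{t},T_{0,t},\ldots,T_{b,t}$, and put
\[
m_{\e}(t)=\int_{V_{t}}J\tu-\mu(V_{t}),\qquad
\phi_{\e}=\int_{0}^{t_{0}}\sgn(m_{\e}(t))\,\mathbf{1}_{V_{t}}\,\mathrm{d}t .
\]
The $V_{t}$ are the sublevel or superlevel sets of a $1$-Lipschitz function, so
$\phi_{\e}$ is $1$-Lipschitz. It is also bounded by $t_{0}$ and compactly supported
in $U$. By Fubini's theorem,
\begin{gather*}
\int_{0}^{t_{0}}|m_{\e}(t)|\,\mathrm{d}t=\langle J\tu-\mu,\phi_{\e}\rangle
\longrightarrow0,\\
\int_{0}^{t_{0}}\Bigl(\e\int_{0}^{L_{j}}e_{\e}(\tu\circ\gamma_{j}^{\pm t})\,
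\mathrm{d}s\Bigr)\mathrm{d}t\le C\e\Le\longrightarrow0.
\end{gather*}
For almost every $t$, the loops $\tu\circ\gamma_{j}^{\pm t}$ are in $W^{1,2}$, and
approximation by smooth maps gives Stokes' formula
\[
\int_{V_{t}}J\tu=\frac12\int_{\partial V_{t}}\tu\times\partial_{\tau}\tu .
\]
Among these $t$, choose $t=t_{\e}$ so that the sum of all the integrands in the two
limits above, over all families, indices and signs, tends to zero. Then
$m_{\e}(t)\to0$ for each family, and Lemma \ref{Loops} applies to each loop
$\tu\circ\gamma_{j}^{\pm t}$.

Let $n_{j}=\deg(\tu\circ\gamma_{j}^{t})$, an integer which may depend on $\e$. By
\eqref{Reflected},
\[
\deg(\tu\circ\gamma_{j}^{-t})
=\deg\bigl((\nu\circ\gamma_{j})^{2}\;\overline{\tu\circ\gamma_{j}^{t}}\,\bigr)
=2\kappa_{j}-n_{j}.
\]
The oriented boundaries are $\partial\Omega_{t}=\sum_{j}\gamma_{j}^{t}$ and
$\partial T_{j,t}=\gamma_{j}^{-t}-\gamma_{j}^{t}$. Stokes' formula and Lemma
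\ref{Loops} therefore give
\[
\sum_{i}d_{i}=\sum_{j}n_{j}+o(1),\qquad D_{j}=\kappa_{j}-n_{j}+o(1).
\]
The second relation shows that $D_{j}$ is a limit of integers, hence an integer.
Adding the relations gives $\sum_{i}d_{i}+\sum_{j}D_{j}=\sum_{j}\kappa_{j}=1-b$.
Thus $J_{*}$ is admissible. \qed

\subsection{Proof of Lower Bound}

We may assume that the lower limit is finite, and pass to a subsequence along which
it is a limit. Section \ref{StepConvergence} provides a further subsequence and a
measure $\mu$. By uniqueness of limits, \eqref{Half} holds with the given $J_{*}$.
Let $0<t<t_{0}$, with $t_{0}$ as in Section \ref{StepConstraints}. By
\eqref{InteriorBound} and \eqref{EnergyReflection},
\begin{align*}
\|J_{*}\|=|\mu|(\Omega_{t})+\tfrac12|\mu|(T_{t})
&\le\liminf_{\e\to0^{+}}
\frac{E_{\e}(u_{\e},\Omega_{t})+\frac12E_{\e}(\tu,T_{t})}{\Le}\\
&\le(1+Ct)\lim_{\e\to0^{+}}\frac{E_{\e}(u_{\e})}{\Le}.
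\end{align*}
Now let $t\to0^{+}$. \qed

\subsection{Proof of Upper Bound}

\subsubsection{Step 1: The construction}

It is enough to define $u_{\e}$ for small $\e$. Repeating each point according to
its multiplicity, write
\[
J_{*}=\pi\sum_{l=1}^{n}\theta_{l}\sigma_{l}\delta_{p_{l}^{*}},\qquad
\|J_{*}\|=\pi\sum_{l=1}^{n}\theta_{l},
\]
where $\sigma_{l}=\pm1$, and $\theta_{l}$ is $1$ for an interior point and $\frac12$
for a boundary point. Put $\eta=\Le^{-1/2}$. Choose points $p_{l}$, depending on
$\e$, such that
\[
|p_{l}-p_{l}^{*}|\le C\eta,\qquad|p_{l}-p_{m}|\ge\eta\quad(l\ne m),
\]
and $p_{l}\in\Gamma_{j}$ whenever $p_{l}^{*}\in\Gamma_{j}$. The interior points stay
in a fixed compact subset of $\Omega$. For $j\ge1$, fix a point $q_{j}$ in the hole
bounded by $\Gamma_{j}$. Since $D_{j}\in\Z$, we can define
\[
P=\prod_{j=1}^{b}\omega_{q_{j}}^{1-D_{j}}\prod_{l=1}^{n}\omega_{p_{l}}^{\sigma_{l}}.
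\]
By Lemma \ref{Secants}, each $P^{2}\circ\gamma_{j}$ is a $C^{1}$ loop whose
derivative is bounded uniformly in $\e$. Adding the degrees of the factors, and
using \eqref{Constraints} in the second line, we find
\begin{align*}
\deg(P^{2}\circ\gamma_{j})&=-2(1-D_{j})-2D_{j}=-2\qquad(j\ge1),\\
\deg(P^{2}\circ\gamma_{0})&=\sum_{j=1}^{b}\bigl(2(1-D_{j})+4D_{j}\bigr)
+2D_{0}+2\sum_{i}d_{i}=2 .
\end{align*}
These are the degrees $2\kappa_{j}$ of $\nu^{2}$. Hence
$\nu^{2}=e^{2\ii\psi}P^{2}$ on $\partial\Omega$ for a real function $\psi$ with
$\|\psi\|_{C^{1}(\partial\Omega)}\le C$. In other words,
\[
e^{\ii\psi}P=\pm\nu\qquad\text{at each point of }
\partial\Omega\setminus\{p_{1},\ldots,p_{n}\}.
\]
Extend $\psi$ to be constant along normals and multiply by a fixed cutoff, so that
$\|\psi\|_{C^{1}(\overline\Omega)}\le C$. Define
\[
u_{\e}=e^{\ii\psi}\prod_{j=1}^{b}\omega_{q_{j}}^{1-D_{j}}\prod_{l=1}^{n}v_{l},
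\qquad
v_{l}(x)=\min\Bigl\{1,\frac{|x-p_{l}|}{\e}\Bigr\}\,\omega_{p_{l}}(x)^{\sigma_{l}}.
\]
This map is Lipschitz and is a real multiple of $e^{\ii\psi}P$, so it belongs to
$W^{1,2}_{T}(\Omega;\R^{2})$. It has modulus one outside the disjoint discs
$B_{\e}(p_{l})$.

\subsubsection{Step 2: The Jacobian}

Since $\partial\Omega$ is $C^{2}$, we have, uniformly in $\e$ and $s>0$,
\begin{equation}\label{Arcs}
\mathcal{H}^{1}(\Omega\cap\partial B_{s}(p_{l}))=2\pi\theta_{l}s+O(s^{2}).
\end{equation}
In particular $\Omega\cap B_{\e}(p_{l})$ has area $\pi\theta_{l}\e^{2}+O(\e^{3})$. On
this set $v_{l}$ is $(x-p_{l})/\e$ or its conjugate, and $u_{\e}=hv_{l}$ with $|h|=1$
and $|\nabla h|\le C/\eta$. So \eqref{Product} gives
$Ju_{\e}=\sigma_{l}\e^{-2}+O(\e^{-1}\eta^{-1})$ there. Outside the discs
$Ju_{\e}=0$, because $|u_{\e}|=1$. Consequently, uniformly over
$\|\varphi\|_{C^{0,\alpha}(\Omega)}\le1$,
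\[
\int_{\Omega}\varphi\,Ju_{\e}
=\pi\sum_{l=1}^{n}\theta_{l}\sigma_{l}\,\varphi(p_{l}^{*})
+O\Bigl(\eta^{\alpha}+\frac{\e}{\eta}\Bigr).
\]
This proves \eqref{Convergence} for every $0<\alpha\le1$.

\subsubsection{Step 3: The energy}

The potential term contributes at most $n\pi/4$. All factors of $u_{\e}$ have modulus
at most one, so $|\nabla u_{\e}|\le C+\sum_{l}|\nabla v_{l}|$. Here $|\nabla v_{l}|$
equals $\sqrt2/\e$ in $B_{\e}(p_{l})$ and $1/|x-p_{l}|$ elsewhere. Thus
$\int_{\Omega}|\nabla v_{l}|\le C$, and \eqref{Arcs} gives
\[
\frac12\int_{\Omega}|\nabla v_{l}|^{2}\le\pi\theta_{l}\Le+C.
\]
For $l\ne m$, the inequality $\eta\le|x-p_{l}|+|x-p_{m}|$ gives
\[
\int_{\Omega}|\nabla v_{l}|\,|\nabla v_{m}|
\le\int_{\Omega}\frac{2}{|x-p_{l}|\,|x-p_{m}|}
\le\frac{2}{\eta}\int_{\Omega}\Bigl(\frac{1}{|x-p_{l}|}+\frac{1}{|x-p_{m}|}\Bigr)
\le\frac{C}{\eta}.
\]
Expanding the square, we obtain
\[
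E_{\e}(u_{\e})\le\|J_{*}\|\,\Le+C\Le^{1/2}.
\]
Together with the lower bound, this shows that $E_{\e}(u_{\e})/\Le\to\|J_{*}\|$, and
Theorem \ref{Main} is proved. \qed

\end{document}
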